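\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\cG{\mathcal G}\newcommand\cH{\mathcal H}\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}\newcommand\cM{\mathcal M}\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}\newcommand\dR{\mathbb R}
\newcommand\fra{\mathfrak a}\newcommand\frq{\mathfrak q}
\newcommand\eps{\varepsilon}\renewcommand\phi{\varphi}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator\dom{dom}\DeclareMathOperator\ran{ran}
\DeclareMathOperator\real{Re}

\title[Sharp conditions for self-adjointness]{Quasi boundary triples and sharp
conditions for self-adjoint Robin realizations}
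\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We weaken the hypotheses in a theorem of Behrndt, Langer, Lotoreichik and Rohleder
on semibounded self-adjoint extensions, and determine how far this can be done for
elliptic operators on domains with possibly non-compact boundaries. The weakest
natural assumption on the boundary parameter is that it maps $H^{3/2}$ into
$H^{1/2}$. For non-local parameters this is not sufficient, even if they are
non-positive and of trace class. For a Robin coefficient that is bounded from above
it is sufficient, without any smallness assumption. For coefficients in
$L^p+L^\infty$ with $p>n-1$, $p\ge2$, it is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Quasi boundary triples were introduced in \cite{BL07} in order to treat elliptic
boundary value problems by extension theory while keeping the usual trace maps.
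Such a triple $\{\cG,\Gamma_0,\Gamma_1\}$ is defined on a core $\dom T$ of the
adjoint of a symmetric operator $S$. Each symmetric operator $B$ in $\cG$ gives rise
to the symmetric extension
\begin{equation}\label{AB}
 A_{[B]}f=Tf,\qquad \dom A_{[B]}=\{f\in\dom T:\Gamma_0f=B\Gamma_1f\}.
\end{equation}
In the model case $T$ is a second-order elliptic operator on $H^2(\Omega)$,
$\Omega\subset\dR^n$, and $\Gamma_0,\Gamma_1$ are the conormal derivative and the
trace on $\Sigma=\partial\Omega$. Self-adjointness of $A_{[B]}$ then amounts to
$H^2$-regularity for a local or non-local Robin problem.

Behrndt, Langer, Lotoreichik and Rohleder \cite[Theorem~2.8]{BLLR17} proved that
$A_{[B]}$ is self-adjoint and semibounded if the Weyl function decays at $-\infty$
and $B$ is self-adjoint, bounded from above and subject to several range conditions.
In the elliptic case \cite[Theorem~3.5]{BLLR17} the latter read
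\begin{equation}\label{old}
 H^{1/2}(\Sigma)\subset\dom B,\qquad B\bigl(H^1(\Sigma)\bigr)\subset H^{1/2}(\Sigma).
\end{equation}
These results were carried over to non-symmetric parameters in \cite{BLLR18} and to
adjoint pairs in \cite{B23}. Behrndt and Schlosser \cite{BS19} allowed factorized
parameters. On the half-space with $n\ge3$ they obtained self-adjoint realizations
with domain in $H^{3/2}$ for Robin coefficients in $L^p+L^\infty$,
$p>\frac43(n-1)$. Criteria of Kato--Rellich type, which need a small relative bound,
are due to Behrndt and Micheler \cite{BM14}. Grubb \cite[Proposition~1.3]{G11} proved
$H^2$-regularity on bounded domains for coefficients in $H^r_p(\Sigma)$ with
$r\ge\frac12$, $p\ge2$ and $rp>n-1$.

The boundary condition in \eqref{AB} suggests that \eqref{old} should be replaced by
\begin{equation}\label{natural}
 B\bigl(H^{3/2}(\Sigma)\bigr)\subset H^{1/2}(\Sigma).
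\end{equation}
Here $B$ has the same order as the Dirichlet-to-Neumann map, so that perturbation
arguments apply only at small coupling. The purpose of this paper is to decide whether
\eqref{natural} is enough.

We begin with the abstract setting. Theorem~\ref{thm:crit} derives self-adjointness
and a lower bound from one a priori estimate, which is also necessary for triples of
the elliptic type. Theorem~\ref{thm:abstract} contains \cite[Theorem~2.8]{BLLR17}; it
does not require $B$ to be self-adjoint or semibounded, and it relaxes two of the range
conditions. For elliptic operators it covers all symmetric $B$ with
$B(H^s(\Sigma))\subset H^{1/2}(\Sigma)$ for some $s<\frac32$
(Corollary~\ref{cor:nonlocal}). This range is optimal: by Theorem~\ref{thm:counter},
on every domain under consideration there is a trace class operator $B\le0$ satisfying
\eqref{natural} for which $A_{[B]}$ is not even essentially self-adjoint.

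Our main result, Theorem~\ref{thm:main}, shows that the answer is different when $B$
is multiplication by a real function $b$ and the differential expression has real
coefficients. If $b$ is bounded from above, then \eqref{natural} alone implies
self-adjointness. If $b\in L^p+L^\infty$ with $p>n-1$ and $p\ge2$, in particular if
$b$ is bounded, then
\[
 A_{[b]}\ \text{is self-adjoint}\quad\Longleftrightarrow\quad
 bH^{3/2}(\Sigma)\subset H^{1/2}(\Sigma).
\]
This can fail for $p=n-1$; see Example~\ref{ex:log}. For an arbitrary measurable $b$,
condition \eqref{natural} holds if and only if $A_{[\omega b]}$ and $A_{[-\omega b]}$
are self-adjoint and semibounded for some $\omega>0$. We do not obtain an explicit
criterion at a single coupling for every measurable $b$.

Multipliers between Sobolev spaces are characterized in terms of capacities in
\cite{MS09}; regularity theorems based on their essential norm can be found there and
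in \cite[Section~11]{M07}. The idea of replacing smallness by pointwise domination
comes from the Davies--Faris theorem \cite[Theorem~X.31]{RS}, which concerns
$L^2$-bounds for the perturbation. The additional half derivative needed here is
supplied by Lemma~\ref{le:key}. We also use Simon's semigroup proof of Kato's
inequality \cite{S77}, Stampacchia's truncation method \cite{St65} and the classical
ground state substitution.

\section{Quasi boundary triples and semibounded self-adjoint realizations}

\noindent
Let $S$ be a densely defined, closed, symmetric operator in a Hilbert space $\cH$ and
let $\overline T=S^*$. A \emph{quasi boundary triple} consists of a Hilbert space
$\cG$ and linear maps $\Gamma_0,\Gamma_1:\dom T\to\cG$ such that
$(\Gamma_0,\Gamma_1)^\top$ has dense range, $A_0=T\upharpoonright\ker\Gamma_0$ is
self-adjoint, and
\[
 (Tf,g)-(f,Tg)=(\Gamma_1f,\Gamma_0g)-(\Gamma_0f,\Gamma_1g),\qquad f,g\in\dom T.
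\]
Its $\gamma$-field and Weyl function are
$\gamma(\lambda)=(\Gamma_0\upharpoonright\ker(T-\lambda))^{-1}$ and
$M(\lambda)=\Gamma_1\gamma(\lambda)$, $\lambda\in\rho(A_0)$. By
\cite[Proposition~2.6]{BL07}, for real $\lambda,\mu\in\rho(A_0)$ the operator
$M(\lambda)$ is symmetric, $\gamma(\lambda)$ is bounded,
$\gamma(\lambda)^*=\Gamma_1(A_0-\lambda)^{-1}$, and
\begin{equation}\label{ident}
 \gamma(\mu)=(A_0-\lambda)(A_0-\mu)^{-1}\gamma(\lambda),\qquad
 M(\lambda)-M(\mu)=(\lambda-\mu)\gamma(\mu)^*\gamma(\lambda).
\end{equation}
The decomposition $\dom T=\dom A_0\dotplus\ker(T-\lambda)$ gives
\begin{equation}\label{trace}
 \Gamma_1f=\gamma(\lambda)^*(T-\lambda)f+M(\lambda)\Gamma_0f,\qquad f\in\dom T.
\end{equation}
In this section we assume that
\begin{equation}\label{standing}
 \sigma_0:=\inf\sigma(A_0)>-\infty\qquad\text{and}\qquad
 M(\lambda)\ge0\quad\text{for all }\lambda<\sigma_0 .
\end{equation}
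By \cite[Lemma~2.3]{BLLR17} the second condition holds if
$\|M(\lambda)\|\to0$ as $\lambda\to-\infty$.

\begin{definition}
A symmetric operator $B$ in $\cG$ is \emph{admissible} if $\ran\Gamma_1\subset\dom B$
and $B(\ran\Gamma_1)\subset\ran\Gamma_0$.
\end{definition}

\begin{lemma}\label{le:form}
For $\lambda<\sigma_0$ the form
$\frq[f,g]=((T-\lambda)f,g)+(\Gamma_0f,\Gamma_1g)$ is Hermitian on $\dom T$, and
$\frq[f]:=\frq[f,f]\ge(\sigma_0-\lambda)\|f\|^2$.
\end{lemma}

\begin{proof}
The form is Hermitian by Green's identity. Write $f=f_0+u$ with $f_0\in\dom A_0$ and
$u=\gamma(\lambda)\phi$. Then
\[
 \frq[f]=((A_0-\lambda)f_0,f_0)+2\real((A_0-\lambda)f_0,u)+(M(\lambda)\phi,\phi).
\]
For $\mu<\lambda$ we obtain from \eqref{ident} and \eqref{standing} that
\[
 (M(\lambda)\phi,\phi)\ge(\lambda-\mu)\bigl(u,(A_0-\lambda)(A_0-\mu)^{-1}u\bigr).
\]
As $\mu\to-\infty$, the spectral theorem and monotone convergence give
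$u\in\dom(A_0-\lambda)^{1/2}$ and
$(M(\lambda)\phi,\phi)\ge\|(A_0-\lambda)^{1/2}u\|^2$. Hence
$\frq[f]\ge\|(A_0-\lambda)^{1/2}f\|^2$.
\end{proof}

The following criterion uses neither boundedness nor decay of the Weyl function.
Step~3 of its proof is a variant of Lax's theorem on symmetrizable operators
\cite{L54}.

\begin{theorem}\label{thm:crit}
Let $B$ be admissible and $\lambda<\sigma_0$. Let $\cX\subset\ran\Gamma_0$ be a Banach
space, continuously embedded in $\cG$, such that
$\ran(B\gamma(\lambda)^*)\subset\cX$ and $BM(\lambda)\cX\subset\cX$. Consider the
following statements:
\begin{enumerate}
\item[(a)] there is a $C>0$ such that
$\|\phi\|_\cX\le C\|\phi-tBM(\lambda)\phi\|_\cX$ for all $\phi\in\cX$, $t\in[0,1]$;
\item[(b)] $I-tBM(\lambda)$ is bijective in $\cX$ for all $t\in[0,1]$;
\item[(c)] $A_{[tB]}$ is self-adjoint and $\inf\sigma(A_{[tB]})>\lambda$ for all
$t\in[0,1]$.
\end{enumerate}
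Then {\rm(a)} and {\rm(b)} are equivalent and imply {\rm(c)}. If
$\cX=\ran\Gamma_0=\Gamma_0(\ker\Gamma_1)$, then all three statements are equivalent.
\end{theorem}

\begin{proof}
We omit the argument $\lambda$ in $\gamma$ and $M$.

\smallskip\noindent\textit{Step 1.}
For $\eta$ in the dense set $\ran\Gamma_1$ we have $(BM\phi,\eta)=(\phi,MB\eta)$ and
$(B\gamma^*u,\eta)=(\gamma^*u,B\eta)$. By the closed graph theorem the operators
$BM:\cX\to\cX$ and $B\gamma^*:\cH\to\cX$ are bounded, and so is $M:\cX\to\cG$. Now (a)
implies (b) by the method of continuity, and (b) implies (a) since $[0,1]$ is compact.

\smallskip\noindent\textit{Step 2.}
Assume (b). Identify $\cY=\dom A_0\dotplus\gamma\cX$ with the Banach space
$\cH\times\cX$ via $f\mapsto((T-\lambda)f,\Gamma_0f)$. By \eqref{trace} the operator
$L=\gamma B\Gamma_1$ acts in $\cY$ as $(u,\phi)\mapsto(0,B\gamma^*u+BM\phi)$. Hence
$L$ is bounded and $I-tL$ is invertible for $t\in[0,1]$. For $u\in\cH$ the element
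$f=(I-tL)^{-1}(A_0-\lambda)^{-1}u$ satisfies $(T-\lambda)f=u$ and
$\Gamma_0f=tB\Gamma_1f$. Thus the symmetric operator $A_{[tB]}-\lambda$ is onto. It
follows that $A_{[tB]}$ is self-adjoint, $\lambda\in\rho(A_{[tB]})$ and
$\dom A_{[tB]}\subset\cY$.

\smallskip\noindent\textit{Step 3.}
The form $\frq$ is continuous on $\cY$, and $L$ is $\frq$-symmetric because
$\frq[Lf,g]=(B\Gamma_1f,\Gamma_1g)$. Put $\frq_t[f]=\frq[(I-tL)f,f]$. If
$s,t\in[0,1]$ and $|t-s|$ is less than a fixed small number, then the binomial series
defines a square root $Z$ of
\[
 (I-sL)^{-1}(I-tL)=I-(t-s)(I-sL)^{-1}L .
\]
It is $\frq$-symmetric and commutes with $L$, so $\frq_t[f]=\frq_s[Zf]$. Since
$\frq_0\ge0$ by Lemma~\ref{le:form}, finitely many steps show that $\frq_t\ge0$ for
all $t\in[0,1]$. For $f\in\dom A_{[tB]}$ we have
$\frq_t[f]=((A_{[tB]}-\lambda)f,f)$, and (c) follows.

\smallskip\noindent\textit{Step 4.}
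Assume (c) and $\cX=\ran\Gamma_0=\Gamma_0(\ker\Gamma_1)$. If $\phi=tBM\phi$, then
$\gamma\phi\in\ker(A_{[tB]}-\lambda)$ and hence $\phi=0$. Given $\psi\in\cX$, choose
$F\in\ker\Gamma_1$ with $\Gamma_0F=\psi$. Then
$f=F-(A_{[tB]}-\lambda)^{-1}(T-\lambda)F$ belongs to $\ker(T-\lambda)$ and
$(I-tBM)\Gamma_0f=\psi$. This proves (b).
\end{proof}

For the rest of this section let the values of $M$ be bounded, put
$N(\lambda)=\overline{M(\lambda)}$, and assume that $\|N(\lambda)\|\to0$ as
$\lambda\to-\infty$. Let $\lambda<\sigma_0$. By Lemma~\ref{le:form} we have
$(N(\lambda)\phi,\phi)\ge(\sigma_0-\lambda)\|\overline{\gamma(\lambda)}\phi\|^2$, so
\eqref{trace} shows that $\ker N(\lambda)\perp\ran\Gamma_1$. Thus $N(\lambda)$ is
injective and $\Lambda(\lambda):=N(\lambda)^{-1}$ is a uniformly positive self-adjoint
operator.

\begin{lemma}\label{le:heinz}
Let $\theta\in[0,1)$ and let $B$ be symmetric with
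$\ran N(\lambda)^\theta\subset\dom B$ for all $\lambda<\sigma_0$. Then
$\Lambda(\lambda)-B$ is self-adjoint on $\ran N(\lambda)$. For each
$\lambda_0<\sigma_0$ there is a $c>0$ such that
\[
 |(Bx,x)|\le c\,\|N(\lambda)\|^{1-\theta}(\Lambda(\lambda)x,x),\qquad
 x\in\ran N(\lambda),\ \lambda\le\lambda_0 .
\]
\end{lemma}

\begin{proof}
The operator $BN(\lambda)^\theta$ is bounded by the closed graph theorem. Hence $B$
has $\Lambda(\lambda)$-bound zero, and the Kato--Rellich theorem gives the first
assertion. Put $\Lambda_0=\Lambda(\lambda_0)$. Interpolation between
$B\Lambda_0^{-\theta}$ and its adjoint yields
\[
 |(x,By)|\le c\,\|\Lambda_0^{\theta/2}x\|\,\|\Lambda_0^{\theta/2}y\|,\qquad
 x\in\dom\Lambda_0^{\theta/2},\ y\in\dom\Lambda_0^\theta .
\]
Let $x\in\ran N(\lambda)$. As $N(\lambda)\le N(\lambda_0)$ by \eqref{ident}, we have
$x\in\dom\Lambda_0^{1/2}$ and $\|\Lambda_0^{1/2}x\|^2\le(\Lambda(\lambda)x,x)$. Using
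$(x,By)=(Bx,y)$ and letting $y\to x$ in $\dom\Lambda_0^{\theta/2}$ we obtain
$|(Bx,x)|\le c\,\|\Lambda_0^{1/2}x\|^{2\theta}\|x\|^{2-2\theta}$. It remains to note
that $\|x\|^2\le\|N(\lambda)\|(\Lambda(\lambda)x,x)$.
\end{proof}

\begin{theorem}\label{thm:abstract}
Let $B$ be admissible and assume that there are $\theta\in[0,1)$ and $k\in\mathbb N$
such that, for all $\lambda<\sigma_0$,
\[
 \ran N(\lambda)^\theta\subset\dom B\qquad\text{and}\qquad
 \ran\bigl(BN(\lambda)\bigr)^k\subset\ran\Gamma_0 .
\]
Then $A_{[\omega B]}$ is self-adjoint and bounded from below for every $\omega\in\dR$,
and the following statements hold.
\begin{enumerate}
\item[(a)] If $\lambda<\sigma_0$, $\kappa\in[0,1)$ and
$(Bx,x)\le\kappa(\Lambda(\lambda)x,x)$ for $x\in\ran N(\lambda)$, then
$\min\sigma(A_{[B]})>\lambda$.
\item[(b)] If $\|N(\lambda)\|={\rm O}(|\lambda|^{-\alpha})$ as $\lambda\to-\infty$ for
some $\alpha>0$, then there is a $C>0$ such that
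$\min\sigma(A_{[\omega B]})\ge-C(1+|\omega|)^{1/(\alpha(1-\theta))}$ for all
$\omega\in\dR$.
\end{enumerate}
\end{theorem}

The parameters in \cite[Theorem~2.8]{BLLR17} are admissible (see Step~5 in the proof
of \cite[Theorem~2.4]{BLLR17}). They satisfy our assumptions with $\theta=\frac12$ and
$k=1$ and are, in addition, self-adjoint and bounded from above. Both lower bounds in
that theorem follow from (a) with $\kappa=\|B_+\|\,\|N(\lambda)\|$, where $B_+$ is the
positive part of $B$.

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $\lambda$ and $\kappa$ be as in (a), put $K=BN(\lambda)$ and let $t\in[0,1]$. By
Lemma~\ref{le:heinz} the operator $\Lambda(\lambda)-tB\ge(1-\kappa)\Lambda(\lambda)$
is self-adjoint, so $I-tK=(\Lambda(\lambda)-tB)N(\lambda)$ is bijective in $\cG$. The
space
\[
 \cX=\ran K^k+\sum_{j=0}^{k-1}\ran\bigl(K^jB\gamma(\lambda)^*\bigr)
\]
is the range of a bounded operator from $\cG\times\cH^k$ to $\cG$, and we equip it
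with the quotient norm. It is invariant under $K$ and contained in $\ran\Gamma_0$. If
$\phi-tK\phi=\psi\in\cX$, then $\phi=\sum_{j<k}(tK)^j\psi+(tK)^k\phi\in\cX$. Hence
Theorem~\ref{thm:crit}\,(b) holds, so $A_{[B]}$ is self-adjoint and (a) is true. By
Lemma~\ref{le:heinz} this argument applies to $\omega B$ whenever
$\lambda\le\lambda_0$ and $c|\omega|\,\|N(\lambda)\|^{1-\theta}<1$. This proves the
remaining assertions.
\end{proof}

\section{Elliptic operators with non-local and local Robin boundary conditions}

\noindent
We work in the setting of \cite[Section~3]{BLLR17}. Thus $\Omega\subset\dR^n$,
$n\ge2$, is a uniformly regular domain with smooth boundary $\Sigma\neq\emptyset$, and
\[
 \cL=-\sum_{j,k=1}^n\partial_ja_{jk}\partial_k+a
\]
is uniformly elliptic. The coefficients $a_{jk}=\overline{a_{kj}}$ are smooth and
bounded with bounded, uniformly continuous derivatives, and $a\in L^\infty(\Omega)$ is
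real. Let $\fra$ be the Neumann form of $\cL$ on $H^1(\Omega)$ and $\fra_1$ its
principal part. We write $H^s=H^s(\Sigma)$ with norm $\|\cdot\|_s$,
$L^p=L^p(\Sigma)$ and $d=n-1$.

As usual, there are charts $\Phi_j$ of $\Sigma$ and a subordinate, uniformly locally
finite partition of unity $\chi_j\ge0$, with uniformly bounded derivatives, such that
\begin{equation}\label{local}
 \|\phi\|_s^2\asymp\sum_j\|(\chi_j\phi)\circ\Phi_j^{-1}\|^2_{H^s(\dR^d)} .
\end{equation}
The usual duality, interpolation and embedding theorems hold for these spaces; cf.\
\cite{GS13}. The map $\phi\mapsto|\phi|$ is bounded on $H^{1/2}$ and on $H^1$. If
$0\le r,s\le\frac32$ and $R:H^s\to H^r$ is symmetric with respect to the inner product
of $L^2$, then the closed graph theorem, duality and interpolation give
\begin{equation}\label{interp}
 \|R\phi\|_{r-\tau}\le C\|\phi\|_{s-\tau},\qquad\phi\in H^s,\ 0\le\tau\le r+s .
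\end{equation}

Let $T=\cL\upharpoonright H^2(\Omega)$, let $\Gamma_0$ be the outward conormal
derivative and $\Gamma_1$ the trace. The following facts are contained in
\cite[Propositions~3.1 and~3.2]{BLLR17}. These maps form a quasi boundary triple with
$\cG=L^2$ and $\ran(\Gamma_0,\Gamma_1)^\top=H^{1/2}\times H^{3/2}$. The Neumann
operator $A_0$ and the Dirichlet operator $A_{\rm D}=T\upharpoonright\ker\Gamma_1$ are
self-adjoint and semibounded. For $\lambda<\sigma_0$ the operator $M(\lambda)\ge0$ is
bounded in $L^2$ and maps $H^{1/2}$ bijectively onto $H^{3/2}$; moreover,
$\ran N(\lambda)\subset H^1$ and $\ran N(\lambda)^{1/2}=H^{1/2}$. Finally,
$\|N(\lambda)\|={\rm O}(|\lambda|^{-1/2})$ as $\lambda\to-\infty$.

When $\lambda<\sigma_0$ is fixed we write $N=N(\lambda)$ and
$\Lambda=\Lambda(\lambda)$. Applying \eqref{interp} to $\Lambda$ we see that
$\dom\Lambda=H^1$. Hence $\dom\Lambda^s=H^s$ for $0\le s\le\frac32$.

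\begin{corollary}\label{cor:nonlocal}
Let $B$ be symmetric in $L^2$ with $H^s\subset\dom B$ and $B(H^s)\subset H^{1/2}$ for
some $s\in[\frac12,\frac32)$. Then $A_{[\omega B]}$ is self-adjoint for all
$\omega\in\dR$ and
\[
 \min\sigma(A_{[\omega B]})\ge-C(1+|\omega|)^{4/(3-2s)} .
\]
\end{corollary}

\begin{proof}
Put $\theta=s-\frac12$. By \eqref{interp} we can replace $B$ by the continuous
extension of $B\upharpoonright H^s$ to $H^\theta=\ran N^\theta$, which does not change
$A_{[\omega B]}$. Again by \eqref{interp}, $BN$ maps $H^r$ into
$H^{\min\{r+1-\theta,1/2\}}$ for $0\le r\le\frac12$. Hence
Theorem~\ref{thm:abstract} applies with $k(1-\theta)\ge\frac12$ and $\alpha=\frac12$.
\end{proof}

The self-adjointness statement can also be reached by the Kato--Rellich approach of
\cite{BM14}. The exponent is optimal: for the Laplacian on a half-space and
$B=(1-\Delta)^{\theta/2}$, $\theta=s-\frac12$, separation of variables gives
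$\min\sigma(A_{[\omega B]})=\min_\xi(|\xi|^2-\omega^2(1+|\xi|^2)^\theta)$ for
$\omega>0$. The next theorem shows that $s=\frac32$ cannot be allowed, and that
condition (iii) cannot be removed from \cite[Theorem~2.8]{BLLR17}.

\begin{theorem}\label{thm:counter}
There is a trace class operator $B\le0$ in $L^2$ with $B(H^{3/2})\subset H^{1/2}$ and
$B(L^2)\subset H^r$ for all $r<\frac12$ such that $A_{[B]}$ is not essentially
self-adjoint.
\end{theorem}

\begin{proof}
Fix $\lambda<\sigma_0$. Since $\Lambda$ is unbounded, there are
$\mu_k\in\sigma(\Lambda)$ with $\mu_1\ge2$ and $\mu_{k+1}\ge e^{\mu_k}$. Choose unit
vectors $e_k$ in the spectral subspaces of $\Lambda$ for $[\mu_k-1,\mu_k+1]$, put
$v_k=e_k+e_{k+1}$ and define
\[
 B=-2\sum_{k=1}^\infty\mu_k^{3/2}\mu_{k+1}^{-1/2}\,(\,\cdot\,,v_k)v_k .
\]
For $0\le r<\frac12$ the series
$\sum_k\mu_k^{3/2}\mu_{k+1}^{-1/2}\|\Lambda^rv_k\|$ converges. Hence $B\le0$ is of
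trace class and maps $L^2$ into $H^r$. In the norm of $L^2$ we have
\[
 \mu_k^{3/2}\Lambda^{-3/2}v_k=e_k+{\rm O}(\mu_k^{-1}),\qquad
 \mu_{k+1}^{-1/2}\Lambda^{1/2}v_k=e_{k+1}+{\rm O}(\mu_k^{-1}).
\]
Since $\Lambda^{1/2}$ is closed, it follows that $B(H^{3/2})\subset H^{1/2}$ and
\[
 \Lambda^{1/2}(\Lambda-B)\Lambda^{-3/2}=I+2J+K,\qquad
 J=\sum_{k=1}^\infty(\,\cdot\,,e_k)e_{k+1},
\]
with a compact operator $K$. The operator $J$ is the unilateral shift on the closed
span of the $e_k$ and vanishes on its orthogonal complement. Thus $I+2J+K$ is Fredholm
of index $-1$, and $(\Lambda-B)H^{3/2}$ is a proper closed subspace of $H^{1/2}$. By
\eqref{trace},
\[
 \Lambda\gamma(\lambda)^*(A_{[B]}-\lambda)f=(\Lambda-B)\Gamma_1f,\qquad
 f\in\dom A_{[B]},
\]
and $\Lambda\gamma(\lambda)^*$ maps $L^2(\Omega)$ continuously onto $H^{1/2}$. Hence
$\ran(A_{[B]}-\lambda)$ is not dense. On the other hand $A_{[B]}\ge\sigma_0>\lambda$
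by Lemma~\ref{le:form}, and the assertion follows.
\end{proof}

We turn to local boundary conditions. \emph{From now on the coefficients $a_{jk}$ are
real.} A measurable function $b:\Sigma\to\dR$ is identified with the maximal
multiplication operator in $L^2$, and $b_\pm=\max\{\pm b,0\}$. We put
\[
 \cM=\{b:bH^{3/2}\subset H^{1/2}\},\qquad
 \cK=\bigcup_{p>n-1,\ p\ge2}(L^p+L^\infty).
\]
Every $b\in\cM$ is admissible, and \eqref{interp} shows that it satisfies
$bH^1\subset L^2$.

Multiplication by $b\in\cM$ need not have relative bound zero with respect to
$H^{3/2}$. The following estimate is a substitute in which the remainder is
controlled by an arbitrary pointwise majorant.

\begin{lemma}\label{le:key}
Assume that $bH^1\subset L^2$ and let $\eps>0$. There is a $C_\eps>0$ with the
following property. If $\phi,w\in H^{3/2}$, $|\phi|\le w$ and $bw\in H^{1/2}$, then
$b\phi\in H^{1/2}$ and
\[
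 \|b\phi\|_{1/2}\le\eps\|\phi\|_{3/2}+C_\eps\bigl(\|w\|_{3/2}+\|bw\|_{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} Suppose first that $\Sigma=\dR^d$ and $\|bu\|\le m\|u\|_1$ for
$u\in H^1$. The Heinz inequality gives $\||b|^ru\|\le m^r\|u\|_r$ for $0\le r\le1$.
Put $\delta_yu(x)=u(x+y)-u(x)$ and
$\tn{F}^2=\iint|F(x,y)|^2|y|^{-d-1}dx\,dy$. By Plancherel's theorem
$\|u\|_{1/2}\asymp\|u\|+\tn{\delta_yu(x)}$ and
\begin{equation}\label{besov}
 \int\|\delta_yu\|_r^2\,|y|^{-d-2s}dy\le C\|u\|_{r+s}^2,\qquad 0<s<1 .
\end{equation}
In particular, $I(u):=\tn{b(x)\delta_yu(x)}\le Cm\|u\|_{3/2}$. The identity
\[
 \delta_y(bu)(x)=u(x)\delta_yb(x)+b(x+y)\delta_yu(x)
\]
and the substitution $(x,y)\mapsto(x+y,-y)$ in the last term show that
\begin{equation}\label{leibniz}
 \tn{\delta_y(bu)}\le\tn{u\,\delta_yb}+I(u),\qquad
 \tn{u\,\delta_yb}\le\tn{\delta_y(bu)}+I(u).
\end{equation}
Since $|\phi|\le w$, we obtain
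\[
 \|b\phi\|\le\|bw\|,\qquad
 \tn{\delta_y(b\phi)}\le\tn{\delta_y(bw)}+I(w)+I(\phi).
\]

\smallskip\noindent\textit{Step 2.}
It remains to estimate $I(\phi)$. Let $\eta>0$. On the set where
$|y|\,|b(x)|\le\eta$ we have $b(x)^2\le\eta^{1/2}|y|^{-1/2}|b(x)|^{3/2}$. By
\eqref{besov} with $r=s=\frac34$, this set contributes to $I(\phi)^2$ at most
\[
 \eta^{1/2}\int\bigl\||b|^{3/4}\delta_y\phi\bigr\|^2|y|^{-d-3/2}dy
 \le C\eta^{1/2}m^{3/2}\|\phi\|_{3/2}^2 .
\]
On the complement we use $|\delta_y\phi(x)|\le|\delta_yw(x)|+2w(x)$ and
$\int_{|y|>\eta/|b(x)|}|y|^{-d-1}dy=C|b(x)|/\eta$. Its contribution is at most
\[
 2I(w)^2+C\eta^{-1}\bigl\||b|^{1/2}\,bw\bigr\|^2
 \le Cm^2\|w\|_{3/2}^2+C\eta^{-1}m\|bw\|_{1/2}^2 .
\]
Choosing $\eta$ small proves the lemma on $\dR^d$, with $C_\eps$ depending only on
$\eps$, $m$ and $d$.

\smallskip\noindent\textit{Step 3.}
In general, $b:H^1\to L^2$ is bounded by the closed graph theorem. Hence, in the chart
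$\Phi_j$, the function equal to $b$ on the support of $\chi_j$ and to zero elsewhere
satisfies the assumption of Step~1 with $m$ independent of $j$. We apply the estimate
to $\chi_j\phi$ and $\chi_jw$, take squares, sum over $j$ and use \eqref{local}.
\end{proof}

Majorants will come from the maximum principle. Let $\lambda<\sigma_0$. Green's first
identity and density show that, for $g\in L^2$, the function $Ng$ is the trace of the
unique $U\in H^1(\Omega)$ with
\begin{equation}\label{weak}
 \fra[U,v]-\lambda(U,v)=(g,v|_\Sigma),\qquad v\in H^1(\Omega),
\end{equation}
and that $\|\Lambda^{1/2}\phi\|^2$ is the minimum of $\fra[f]-\lambda\|f\|^2$ over all
$f\in H^1(\Omega)$ with trace $\phi$. As the coefficients are real, it follows that
$\|\Lambda^{1/2}|\phi|\|\le\|\Lambda^{1/2}\phi\|$. In particular,
$(\Lambda\phi_+,\phi_-)\le0$ for real $\phi\in H^1$. By the Beurling--Deny criterion
\cite[Theorem~XIII.50]{RS} the operators $P_t=e^{-t\Lambda}$ and $N$ preserve
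positivity.

\begin{lemma}\label{le:kato}
Let $u_1,u_2\in H^1$ be real, $u=(u_1,u_2)$, and let $E\subset\dR^2$ be compact. Put
$F=\max_{\zeta\in E}\zeta\cdot u$ and let $z:\Sigma\to E$ be measurable with
$F=z\cdot u$. Then $(F,\Lambda\eta)\le(z\cdot\Lambda u,\eta)$ for all
$0\le\eta\in H^1$.
\end{lemma}

\begin{proof}
We have $P_tF\ge\zeta\cdot P_tu$ almost everywhere for all $\zeta$ in a countable
dense subset of $E$. Hence $P_tF\ge z\cdot P_tu$ and $F-P_tF\le z\cdot(u-P_tu)$. Take
the inner product with $\eta/t$ and let $t\to0$.
\end{proof}

We call $b$ \emph{$\lambda$-coercive} if $\Lambda-b$, with domain $H^1\cap\dom b$, is
self-adjoint and uniformly positive. In this case we put $R_b=(\Lambda-b)^{-1}$.

\begin{lemma}\label{le:dom}
Let $\lambda<\sigma_0$ and let $b,c:\Sigma\to\dR$ be measurable.
\begin{enumerate}
\item[(i)] If $b$ is $\lambda$-coercive, then $R_b$ preserves positivity. If, in
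addition, $c\le b$, then $|\phi|\le R_b|(\Lambda-c)\phi|$ for all
$\phi\in H^1\cap\dom c$.
\item[(ii)] If $A_{[b]}$ is self-adjoint and $\inf\sigma(A_{[b]})>\lambda$, then $b$
is $\lambda$-coercive, and $R_bg\in H^{3/2}$ and $bR_bg\in H^{1/2}$ for all
$g\in H^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $0\le g\in L^2$ and $\eta=R_bg$. Then $\eta$ is real,
$\eta_\pm\in H^1\cap\dom b$ and
\[
 0\le(g,\eta_-)=(\Lambda\eta_+,\eta_-)-((\Lambda-b)\eta_-,\eta_-),
\]
which forces $\eta_-=0$. Now put $\psi=(\Lambda-c)\phi$. Lemma~\ref{le:kato}, applied
to the real and imaginary parts of $\phi$ with $E$ the unit circle, gives
$(|\phi|,\Lambda\eta)\le(c|\phi|+|\psi|,\eta)$. Therefore
\[
 (|\phi|,g)=(|\phi|,\Lambda\eta-b\eta)\le(|\psi|,\eta)=(R_b|\psi|,g).
\]
Since $g\ge0$ is arbitrary, the assertion follows.

(ii) For $g\in H^{1/2}$ choose $F\in H^2(\Omega)$ with $\Gamma_0F=g$ and
$\Gamma_1F=0$, and put $f_1=(A_{[b]}-\lambda)^{-1}(T-\lambda)F$. Then
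$f=F-f_1\in\ker(T-\lambda)$ does not depend on the choice of $F$. The function
$Rg:=\Gamma_1f\in H^{3/2}\cap\dom b$ satisfies $(\Lambda-b)Rg=g$; in particular,
$bRg\in H^{1/2}$. The map $R:H^{1/2}\to H^{3/2}$ is symmetric, so by \eqref{interp} it
extends to a bounded operator from $L^2$ to $H^1$. As $b$ is closed, the relation
$(\Lambda-b)Rg=g$ remains true for $g\in L^2$. Thus the symmetric operator
$\Lambda-b$ is onto, and hence self-adjoint with bounded inverse $R$.

To see that $R\ge0$, let again $g\in H^{1/2}$ and choose $F_k\in C_0^\infty(\Omega)$
with $F_k\to F$ in $H^1(\Omega)$. The functions $u_k=F_k-f_1\in\dom A_{[b]}$ have trace
$Rg$ and converge to $f$ in $H^1(\Omega)$. Hence
\[
 0\le\fra[u_k]-\lambda\|u_k\|^2-(bRg,Rg)\longrightarrow((\Lambda-b)Rg,Rg)=(g,Rg).
 \qedhere
\]
\end{proof}

Although $R_c$ need not map $H^{1/2}$ into $H^{3/2}$ for $c\in\cK$, the next lemma
shows that it does so after conjugation with a bounded positive function.

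\begin{lemma}\label{le:gauge}
Let $c=V+\beta$, where $\beta\in\dR$ and $V\in L^2\cap L^p$ is real, $p>n-1$, $p\ge2$.
Then $cH^1\subset L^2$, and there is a function $h$ on $\Sigma$ with
$\frac12\le h\le\frac32$ and the following property. For all sufficiently negative
$\lambda$ the function $c$ is $\lambda$-coercive, and there is an isomorphism
$Q:H^{1/2}\to H^{3/2}$ such that $R_c(hg)=hQg$ for $g\in H^{1/2}$.
\end{lemma}

\begin{proof}
The Sobolev and H\"older inequalities give $VH^\theta\subset L^2$ for some $\theta<1$.
Hence $c$ is $\lambda$-coercive for sufficiently negative $\lambda$ by
Lemma~\ref{le:heinz}. Moreover, $\int_\Sigma|V||v|^2\le C\|v|_\Sigma\|_{\theta/2}^2$,
so this form has relative bound zero with respect to $\fra_1$.

\smallskip\noindent\textit{Step 1.}
For large $\tau$ the Lax--Milgram lemma provides a real $\psi\in H^1(\Omega)$ with
\begin{equation}\label{psi}
 \fra_1[\psi,v]+\tau(\psi,v)=\int_\Sigma V(1+\psi)\overline v,\qquad v\in H^1(\Omega).
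\end{equation}
Taking $v=\psi$ we see that $\psi|_\Sigma\to0$ in $L^2$ as $\tau\to\infty$. Let
$\eps\in(0,\frac12]$. We claim that $|\psi|\le\eps$ if $\tau$ is large enough.

Choose $q>2$ with $H^{1/2}\subset L^q$ and $\frac1p+\frac2q<1$. For $0<k\le1$ let
$v=(\pm\psi-k)_+$ and let $m(k)$ be the measure of $\{x\in\Sigma:v(x)>0\}$. By
\eqref{psi} we have $\fra_1[v]+\tau\|v\|^2\le\int_\Sigma|V|(2+v)v$. Absorbing the
quadratic term we get, with constants independent of $\tau$ and $k$,
\begin{equation}\label{stamp}
 \|v\|_{H^1(\Omega)}^2\le C\int_\Sigma|V|v\le C\|v\|_{H^1(\Omega)}\,m(k)^{1-1/p-1/q}.
\end{equation}
Hence $m(l)\le C(l-k)^{-q}m(k)^r$ for $0<k<l\le1$, where $r=q(1-\frac1p)-1>1$. By
Stampacchia's iteration \cite[Lemme~4.1]{St65} this implies $m(\eps)=0$ provided that
$m(\eps/2)$ is below a positive threshold depending only on $C,q,r,\eps$. This is the
case for large $\tau$, and \eqref{stamp} with $k=\eps$ proves the claim.

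\smallskip\noindent\textit{Step 2.}
Inserting $\psi|v|^2$ with $v\in C_0^\infty(\overline\Omega)$ in \eqref{psi} and using
ellipticity we obtain
\[
 \|v\nabla\psi\|^2\le C\eps\|v\nabla\psi\|\,\|\nabla v\|+C\eps\int_\Sigma|V||v|^2 .
\]
Thus $\|v\nabla\psi\|^2\le C\eps\|v\|_{H^1(\Omega)}^2$ for all $v\in H^1(\Omega)$, with
$C$ independent of $\eps$. Consequently $h=1+\psi$ is a multiplier of $H^1(\Omega)$,
and
\[
 PW:=h^{-1}\Bigl(2\sum_{j,k}a_{jk}\,\partial_j\psi\,\partial_kW+\tau\psi W\Bigr)
\]
satisfies $\|PW\|\le C\eps^{1/2}\|W\|_{H^2(\Omega)}+\tau\|W\|$. For
$W\in H^2(\Omega)$ and $v\in C_0^\infty(\overline\Omega)$ the product rule, Green's
first identity and \eqref{psi} give
\begin{equation}\label{gauge}
\begin{split}
 \fra[hW,v]&=\fra[W,hv]+\fra_1[\psi,\overline Wv]
   -2\int_\Omega\sum_{j,k}a_{jk}\,\partial_j\psi\,\partial_kW\,\overline v\\
 &=\bigl(h(\cL-P)W,v\bigr)+\bigl(h\Gamma_0W+Vh\Gamma_1W,v|_\Sigma\bigr).
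\end{split}
\end{equation}

\smallskip\noindent\textit{Step 3.}
The operators $A_{\rm D}$ and $A_{[\beta]}$ are self-adjoint and semibounded (see
Corollary~\ref{cor:nonlocal}), and their graph norms are equivalent to the
$H^2(\Omega)$-norm. Fix $\eps$ so small that $P$ has relative bound less than one with
respect to both. Then $A_{\rm D}-P-\lambda$ and $A_{[\beta]}-P-\lambda$ are bijective
for all sufficiently negative $\lambda$. Hence $\Gamma_1$ and
$\Gamma_0-\beta\Gamma_1$ map the space
$\{W\in H^2(\Omega):(\cL-P-\lambda)W=0\}$ isomorphically onto $H^{3/2}$ and
$H^{1/2}$, respectively. For $W$ in this space and $g=(\Gamma_0-\beta\Gamma_1)W$ put
$Qg=\Gamma_1W$. Comparing \eqref{gauge} with \eqref{weak} we find
$hQg=N(hg+c\,hQg)$, that is, $hQg=R_c(hg)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $b:\Sigma\to\dR$ be measurable and let
\[
 A_{[b]}f=\cL f,\qquad
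 \dom A_{[b]}=\Bigl\{f\in H^2(\Omega):
 \frac{\partial f}{\partial\nu_\cL}\Big|_\Sigma=b\,f|_\Sigma\Bigr\}.
\]
\begin{enumerate}
\item[(i)] If $b\in\cM$ and $b_+\in\cK$, for instance if $b\in\cM$ is bounded from
above, then $A_{[b]}$ is self-adjoint and bounded from below.
\item[(ii)] If $b_-\in\cK$ and $A_{[b]}$ is self-adjoint and bounded from below, then
$b\in\cM$.
\item[(iii)] If $b\in\cK$, then $A_{[b]}$ is self-adjoint if and only if $b\in\cM$.
\item[(iv)] Without any assumption on $b$, one has $b\in\cM$ if and only if
$A_{[\omega b]}$ and $A_{[-\omega b]}$ are self-adjoint and bounded from below for
some $\omega>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, $\lambda$ is fixed and sufficiently negative.

(i) For large $\beta>0$ the function $V=(b-\beta)_+$ belongs to $L^p$, with $p$ as in
the definition of $\cK$, and vanishes outside a set of finite measure. Hence
Lemma~\ref{le:gauge} applies to $c=V+\beta$. Let $\phi\in H^{3/2}$, $t\in[0,1]$ and
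$g=(\Lambda-tb)\phi\in H^{1/2}$. Since $tb\le c$, Lemma~\ref{le:dom}\,(i) gives
\[
 |\phi|\le R_c|g|\le2R_c(h|g|)=2hQ|g|\le3Q|g|=:w .
\]
Here $\|w\|_{3/2}+\|bw\|_{1/2}\le C\|g\|_{1/2}$, and Lemma~\ref{le:key} yields
\[
 \|\Lambda\phi\|_{1/2}\le\|g\|_{1/2}+\|b\phi\|_{1/2}
 \le\eps\|\phi\|_{3/2}+C_\eps'\|g\|_{1/2}.
\]
As $\|\phi\|_{3/2}\asymp\|\Lambda\phi\|_{1/2}$, the first term on the right-hand side
can be absorbed. Writing $\phi=M(\lambda)\psi$ we obtain
$\|\psi\|_{1/2}\le C\|\psi-tbM(\lambda)\psi\|_{1/2}$ for all $\psi\in H^{1/2}$, with
$C$ independent of $t$. Now Theorem~\ref{thm:crit} with $\cX=H^{1/2}$ proves (i).

(ii) In the same way there is a function $c\le b$ to which Lemma~\ref{le:gauge}
applies, and $b$ is $\lambda$-coercive by Lemma~\ref{le:dom}\,(ii). For
$\phi\in H^1$ we have $|\phi|\le R_b|(\Lambda-c)\phi|\in\dom b$, and hence
$bH^1\subset L^2$. If $\phi\in H^{3/2}$, then $\phi=Qg$ with $g\in H^{1/2}$, and
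$(\Lambda-c)(h\phi)=hg$. Therefore
\[
 |\phi|\le2|h\phi|\le2R_b(h|g|)\le3R_b|g|=:w .
\]
By Lemma~\ref{le:dom}\,(ii) we have $w\in H^{3/2}$ and $bw\in H^{1/2}$, so
Lemma~\ref{le:key} shows that $b\phi\in H^{1/2}$.

(iii) For $b\in\cK$ the form $\int_\Sigma|b||f|^2$ has relative bound zero with respect
to $\fra$; see the beginning of the proof of Lemma~\ref{le:gauge}. Hence $A_{[b]}$ is
bounded from below, and (iii) follows from (i) and (ii).

(iv) If $b\in\cM$, then $\pm\omega bM(\lambda)$ has norm less than one in $H^{1/2}$ for
small $\omega$, and Theorem~\ref{thm:crit} applies. For the converse we may assume
that $\omega=1$. By Lemma~\ref{le:dom} the functions $b$ and $-b$ are
$\lambda$-coercive. Let $0\le g\in L^2$, $u_1=R_bg\ge0$, $u_2=R_{-b}g\ge0$ and
$w=\frac12(u_1+u_2)\in\dom b$. We claim that
\begin{equation}\label{mean}
 Ng\le w .
\end{equation}
For $k>1$ put
\[
 G=\min_{1/k\le s\le k}\tfrac12(su_1+s^{-1}u_2)\le w .
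\]
The minimum is attained at $s(x)=\sqrt{u_2(x)/u_1(x)}$, truncated to $[1/k,k]$; we set
$s(x)=1$ where $u_1=u_2=0$. For this choice $|su_1-s^{-1}u_2|\le2w/k$, and hence
\[
 \tfrac12(s\Lambda u_1+s^{-1}\Lambda u_2)
 =\tfrac12(s+s^{-1})g+\tfrac12b\,(su_1-s^{-1}u_2)\ge g-|b|w/k .
\]
Lemma~\ref{le:kato} with $E=\{-\frac12(s,s^{-1}):1/k\le s\le k\}$ gives
$(G,\Lambda\eta)\ge(g-|b|w/k,\eta)$ for $0\le\eta\in H^1$. Taking $\eta=Ng'$ with
arbitrary $0\le g'\in L^2$ we get $G\ge Ng-N(|b|w)/k$, and \eqref{mean} follows as
$k\to\infty$.

Now let $\phi\in H^1$ and $g=|\Lambda\phi|$. Then $|\phi|\le Ng\le w\in\dom b$, so that
$bH^1\subset L^2$. If $\phi\in H^{3/2}$, then $g\in H^{1/2}$, and
Lemma~\ref{le:dom}\,(ii) gives $w\in H^{3/2}$ and $bw\in H^{1/2}$. Hence
$b\phi\in H^{1/2}$ by Lemma~\ref{le:key}.
\end{proof}

If $b\le\beta$ with $\beta\ge0$, then
$\|f|_\Sigma\|^2\le\|N(\lambda)\|(\fra[f]-\lambda\|f\|^2)$ shows that
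$A_{[b]}\ge\lambda$ whenever $\lambda<\sigma_0$ and $\beta\|N(\lambda)\|\le1$. Thus the
lower bounds in \cite[Theorem~3.5]{BLLR17} remain valid for all $b\in\cM$ that are
bounded from above. In low dimensions the theorem takes a simpler form.

\begin{corollary}
Let $n\in\{2,3\}$, let $\Sigma$ be compact and let $b:\Sigma\to\dR$ be measurable. Then
$A_{[b]}$ and $A_{[-b]}$ are both self-adjoint and bounded from below if and only if
$b\in H^{1/2}$.
\end{corollary}

\begin{proof}
Since $\frac32>\frac d2$, we have $H^{3/2}\cdot H^{1/2}\subset H^{1/2}$. As
$1\in H^{3/2}$, the class $\cM$ consists of the real functions in
$H^{1/2}\subset L^4\subset\cK$. Apply Theorem~\ref{thm:main}\,(i) and (iv).
\end{proof}

We conclude with two examples for $\cL=-\Delta$ on the half-space $\dR^n_+$.

\begin{example}
Let $n\ge5$, $\alpha>0$ and $b(x)=\sin(|x|^{-\alpha})$. \emph{For each real
$\omega\ne0$ the operator $A_{[\omega b]}$ is self-adjoint if and only if
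$\alpha\le2$.} Indeed, since $b$ is bounded, \eqref{leibniz} shows that for
$s\ge\frac12$ one has $bH^s\subset H^{1/2}$ if and only if
\[
 \int\varrho\,|\phi|^2dx\le C\|\phi\|_s^2,\qquad\text{where}\quad
 \varrho(x)=\int|\delta_yb(x)|^2|y|^{-d-1}dy .
\]
Near $0$ the function $b$ oscillates on the length scale $|x|^{\alpha+1}$, and
$\varrho(x)\asymp|x|^{-\alpha-1}$; away from $0$ the function $\varrho$ is bounded. By
Hardy's inequality and scaling, the above estimate holds for $s\le\frac32<\frac d2$
precisely when $\alpha+1\le2s$. Now Theorem~\ref{thm:main}\,(iii) applies. Condition
\eqref{old} covers only $\alpha\le1$, and Corollary~\ref{cor:nonlocal} only
$\alpha<2$.
\end{example}

\begin{example}\label{ex:log}
\emph{In Theorem~{\rm\ref{thm:main}\,(i)} and {\rm(iii)} the exponent $p=n-1$ cannot be
allowed in general.} Let $n=4$, $r=|x|$, and let $\vartheta$ be the angle between $x$
and the $x_4$-axis. The function
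\[
 U=\log(1/r)-\vartheta\cot\vartheta
\]
is harmonic in $\dR^4_+$. Away from the origin its trace is $\log(1/r)$ and its outward
normal derivative is $\pi/(2r)$. Let $\chi,\widetilde\chi$ be smooth radial cut-off
functions supported in $\{r<\frac12\}$ such that $\chi=1$ near $0$ and
$\widetilde\chi=1$ on the support of $\chi$. Put
\[
 b=\frac{\pi\widetilde\chi}{2r\log(1/r)}\,.
\]
Then $b\in L^3(\dR^3)$. Considered on $\dR^4$, this function satisfies $|b|\le C/r$ and
$|\nabla b|\le C/(r^2\log(1/r))$. For $u\in H^2(\dR^4)$ supported in the unit ball,
Hardy's inequalities give
\[
 \int\frac{|u|^2}{r^4\log^2(1/r)}\,dx\le4\int\frac{|\nabla u|^2}{r^2}\,dx
 \le C\|u\|_{H^2(\dR^4)}^2 .
\]
Hence $bH^2(\dR^4)\subset H^1(\dR^4)$, and $b\in\cM$ by the trace theorem. The function
$f=\chi U\in H^1(\dR^4_+)$ satisfies $\Delta f\in L^2(\dR^4_+)$ and
$\partial_\nu f=bf\in L^2(\dR^3)$ in the weak sense, so $f\in\dom A_{[b]}^*$. But
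$\nabla^2U$ is non-zero and homogeneous of degree $-2$, and therefore
$f\notin H^2(\dR^4_+)$. Thus $A_{[b]}$ is not self-adjoint.
\end{example}

\begin{thebibliography}{99}
\bibitem{B23} J.~Behrndt, Boundary value problems for adjoint pairs of operators,
arXiv:2312.08955.
\bibitem{BL07} J.~Behrndt and M.~Langer, Boundary value problems for elliptic partial
differential operators on bounded domains, \emph{J. Funct. Anal.} 243 (2007), 536--565.
\bibitem{BLLR17} J.~Behrndt, M.~Langer, V.~Lotoreichik and J.~Rohleder, Quasi boundary
triples and semibounded self-adjoint extensions, \emph{Proc. Roy. Soc. Edinburgh
Sect.~A} 147 (2017), 895--916; arXiv:1504.03885.
\bibitem{BLLR18} J.~Behrndt, M.~Langer, V.~Lotoreichik and J.~Rohleder, Spectral
enclosures for non-self-adjoint extensions of symmetric operators, \emph{J. Funct.
Anal.} 275 (2018), 1808--1888.
\bibitem{BM14} J.~Behrndt and T.~Micheler, Elliptic differential operators on Lipschitz
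domains and abstract boundary value problems, \emph{J. Funct. Anal.} 267 (2014),
3657--3709.
\bibitem{BS19} J.~Behrndt and P.~Schlosser, Quasi boundary triples, self-adjoint
extensions, and Robin Laplacians on the half-space, arXiv:1803.06974.
\bibitem{GS13} N.~Gro{\ss}e and C.~Schneider, Sobolev spaces on Riemannian manifolds
with bounded geometry: general coordinates and traces, \emph{Math. Nachr.} 286 (2013),
1586--1613.
\bibitem{G11} G.~Grubb, Spectral asymptotics for Robin problems with a discontinuous
coefficient, \emph{J. Spectr. Theory} 1 (2011), 155--177; arXiv:1009.0997.
\bibitem{L54} P.~D.~Lax, Symmetrizable linear transformations, \emph{Comm. Pure Appl.
Math.} 7 (1954), 633--647.
\bibitem{M07} V.~Maz'ya, Analytic criteria in the qualitative spectral analysis of the
Schr\"odinger operator, arXiv:math/0702427.
\bibitem{MS09} V.~Maz'ya and T.~Shaposhnikova, \emph{Theory of Sobolev Multipliers},
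Springer, Berlin, 2009.
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics},
Vols.~II and~IV, Academic Press, New York, 1975 and 1978.
\bibitem{S77} B.~Simon, An abstract Kato's inequality for generators of positivity
preserving semigroups, \emph{Indiana Univ. Math. J.} 26 (1977), 1067--1073.
\bibitem{St65} G.~Stampacchia, Le probl\`eme de Dirichlet pour les \'equations
elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15
(1965), 189--258.
\end{thebibliography}

\end{document}
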